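\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\widehat{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp lower bounds on the multicolor size-Ramsey numbers of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R_r(H)$ denote the $r$-color size-Ramsey number of a graph $H$. DeBiasio proved that $\R_r(H)>\frac1{72}r^2m$ whenever $H$ is a connected graph with $m\ge m_0(r)$ edges other than a star. We determine the optimal constant: the minimum of $\R_r(H)$ over these graphs is $(4+o(1))r^2m$ as $r$ and $m$ tend to infinity, at arbitrary rates. More generally, the minimum over connected graphs with $m$ edges and vertex cover number greater than $k$ is $(4+o(1))kr^2m$, provided $k=o(\min\{m,\log r\})$.

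With no assumption on $r\ge2$ or $m$, we prove that a connected non-star graph with vertex cover number $\tau$ satisfies $\R_r(H)=\Omega(r^2m\min\{\tau,\log r\})$. We also improve the exponent of $r$ for denser graphs. If $H$ has $n$ vertices and $\rho=m/(n-1)$, then $\R_r(H)\ge r^{(1-o(1))(\rho+1/\rho)}m$, uniformly in $H$. In general, $\rho+1/\rho$ cannot be replaced by anything larger than $\rho+1$.
\end{abstract}

\section{Introduction}

For a graph $H$ and an integer $r\ge2$, the size-Ramsey number $\R_r(H)$ is the least $M$ such that some graph with $M$ edges contains a monochromatic copy of $H$ however its edges are colored with $r$ colors. It was introduced by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}. We are interested in how small it can be for a connected graph $H$ with $m$ edges.

For a star the answer is $r(m-1)+1$. For a long path, Dudek and Pra{\l}at \cite{DP} proved a lower bound of order $r^2m$, and Krivelevich \cite{K} proved an upper bound of order $r^2m\log r$. Beke, Li and Sahasrabudhe \cite{BLS} showed that the upper bound is the truth. Krivelevich also extended the lower bound of order $r^2m$ to connected graphs with large vertex cover number $\tau(H)$. DeBiasio \cite{DeB} then proved that
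\begin{equation}\label{eq:deb}
\R_r(H)>\frac{r^2}{72}\,m
\end{equation}
for every connected non-star graph with $m\ge m_0(r)$ edges. To our knowledge this is the best previous bound valid for all such graphs. The order $r^2m$ is attained, for instance by double stars with one center of degree $2$.

It is natural to ask for the correct constant in \eqref{eq:deb}, and for the properties of $H$ which force a larger value. Our main result gives the constant, together with its dependence on the vertex cover number.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there exists $\delta>0$ such that the following holds for all integers $k,m,r$ with $1\le k\le\delta\min\{m,\log r\}$. Every connected graph $H$ with $m$ edges and $\tau(H)>k$ satisfies
\[
\R_r(H)\ge(4-\eps)kr^2m .
\]
Moreover, there is a tree $T$ with $m$ edges, $\tau(T)=k+1$ and $\R_r(T)\le4kr^2m$.
\end{theorem}

A connected graph has $\tau(H)>1$ exactly when it is not a star. So the case $k=1$ is the asymptotically optimal form of \eqref{eq:deb}.

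\begin{corollary}
As $\min\{r,m\}\to\infty$, the minimum of $\R_r(H)$ over connected non-star graphs $H$ with $m$ edges is $(4+o(1))r^2m$.
\end{corollary}

Neither restriction on $k$ in Theorem \ref{thm:main} can be dropped. A tree with two classes of size $k+1$ has $\R_r(T)\le2kr^2m$ by Lemma \ref{lem:upper}, and long paths violate the bound once $k$ is a large multiple of $\log r$. At the price of a constant factor, however, we can cover all values of the parameters.

\begin{theorem}\label{thm:all}
There is an absolute constant $c>0$ such that for every $r\ge2$ and every connected non-star graph $H$ with $m$ edges,
\[
\R_r(H)\ge c\,r^2m\min\{\tau(H),\log r\}.
\]
\end{theorem}

Up to the constant, this contains both \eqref{eq:deb}, without the condition $m\ge m_0(r)$, and the lower bound of \cite{BLS}. It is tight for long paths, and for suitable trees with any given vertex cover number at most $\log r$.

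To prove these theorems for all connected graphs, we need to know that graphs which are noticeably denser than trees are far from extremal. For them, the exponent of $r$ increases.

\begin{theorem}\label{thm:dense}
For every $\eps>0$ there exists $r_0$ such that the following holds for all $r\ge r_0$. If $H$ is a connected non-star graph with $n$ vertices and $m=\rho(n-1)$ edges, then
\[
\R_r(H)\ge r^{(1-\eps)(\rho+1/\rho)}m .
\]
If in addition $\Delta(H)>r^\rho$, then $\R_r(H)\ge r^{(1-\eps)(\rho+1)}m$.
\end{theorem}

Note that $r_0$ does not depend on $H$, and that $\rho+1/\rho>2$ unless $H$ is a tree. The exponent $\rho+1$ cannot be increased: $K_{s,t}$ has $\rho\to s$ as $t\to\infty$, while $\R_r(K_{s,t})\le2s\,r^{s+1}m$.

Finally, we turn to individual trees. For fixed $r$, the order of $\R_r(T)$ is given by Beck's parameter $\beta(T)$ \cite{Beck,Del}, and DeBiasio \cite{DeB} asked which other properties of $T$ matter as $r$ grows. When the number of colors is large enough, the order depends only on the sizes of the two classes.

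\begin{theorem}\label{thm:trees}
Let $T$ be a tree whose classes have sizes $k+1$ and $\ell+1$, where $1\le k\le\ell$. If $k\le\log r$, then $\R_r(T)=\Theta(r^2k\ell)$, with absolute implied constants. If $k=o(\min\{\ell,\log r\})$, then $\R_r(T)=(4+o(1))r^2k\ell$.
\end{theorem}

In particular, the upper bound for double stars in \cite{DeB}, which that paper asks to improve, is asymptotically exact in the latter range. For a fixed number of colors, Pikhurko \cite{P} expressed the asymptotics for $K_{s,t}$ with $s$ fixed, and for related graphs, in terms of linear programs.

Several ideas in the proofs come from earlier work. Splitting the host graph according to degrees is the basis of the lower bounds in \cite{Beck,K,DeB}. The factor $\log r$ comes from the observation of \cite{BLS} that a random set meets some neighborhoods far more often than average. Building a color class by deleting one dense piece at a time appears in \cite{Ind}. The random choice of centers in Section \ref{sec:const} resembles the argument of Alon, McDiarmid and Reed \cite{AMR} for star arboricity. Section \ref{sec:dense} uses a blow-up of a random coloring, in the spirit of Graham, R\"odl and Ruci\'nski \cite{GRR}.

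\section{Notation and preliminary material}

\subsection{Notation}

For a set $S$ of vertices, $e(S)$ is the number of edges inside $S$, and $d(S)=\sum_{v\in S}d(v)$. We write $G[X,Y]$ for the bipartite graph formed by the edges between disjoint sets $X$ and $Y$. The \emph{classes} of a connected bipartite graph are the two parts of its bipartition. Logarithms are natural, and $[q]=\{1,\dots,q\}$.

Once a connected graph $H$ is fixed, an edge coloring is \emph{good} if it has no monochromatic copy of $H$. Different parts of a host graph receive disjoint sets of colors unless we say otherwise.

\subsection{Preliminary material}

We use the following standard facts (see \cite{AS} for the last two).
\begin{itemize}
\item K\"onig's theorem: a bipartite graph with maximum degree at most $q$ has a proper edge coloring with $q$ colors.
\item A binomial random variable with mean $\mu$ is at least $s$ with probability at most $(\mathrm e\mu/s)^s$.
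\item The local lemma: suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $\mathrm ep(d+1)\le1$, then with positive probability none of them occurs.
\end{itemize}

The next observation is immediate from the uniqueness of the bipartition.

\begin{observation}\label{obs:fit}
Let $H$ be a connected bipartite graph with classes of sizes $k+1\le\ell+1$. A bipartite graph is $H$-free if each of its components has a class of size at most $k$, or has both classes of size at most $\ell$. In particular, a bipartite graph with at most $rk$ vertices on one side has a good $r$-coloring.
\end{observation}

Non-bipartite graphs are handled by a halving argument, which Javadi and Miralaei \cite{JM} used for odd cycles.

\begin{lemma}\label{lem:nonbip}
If $H$ is a non-bipartite graph with $m$ edges, then $\R_r(H)\ge2^{r-1}m$.
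\end{lemma}

\begin{proof}
Start with fewer than $2^{r-1}m$ edges. Use each of the first $r-1$ colors on a bipartite subgraph containing at least half of the uncolored edges. Fewer than $m$ edges are left for the last color.
\end{proof}

We need only two upper bounds. The first is a slight refinement of a bound in \cite{DeB}, and the second is the usual counting argument (see \cite{EFRS}).

\begin{lemma}\label{lem:upper}
If $T$ is a tree with classes of sizes $k+1\ge2$ and $\ell+1$, then $\R_r(T)\le4r^2k\ell+2rk$. Also, $\R_r(K_{s,t})\le2s^2t\,r^{s+1}$.
\end{lemma}

\begin{proof}
Color the complete bipartite graph with sides $A,B$, where $|A|=2rk$ and $|B|=2r\ell+1$. Some color has at least $2k|B|>k|B|+\ell|A|$ edges. In this color, repeatedly delete vertices of $B$ of degree at most $k$ and vertices of $A$ of degree at most $\ell$. Some edges survive, and we can embed $T$ greedily in what is left, with its class of size $k+1$ in $A$.

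For $K_{s,t}$, take $|A|=rs^2$ and $|B|=2r^st$. In some color the vertices of $B$ have average degree at least $s^2$. By convexity, some $s$-subset of $A$ has at least $|B|\binom{s^2}{s}/\binom{rs^2}{s}\ge|B|/(2r^s)=t$ common neighbors in that color.
\end{proof}

\section{Lower bounds for bipartite graphs in terms of their classes}

\subsection{Subgraphs with small components}

\begin{lemma}\label{lem:small}
There is an absolute constant $0<c_1\le1/400$ such that the following holds for every integer $n\ge3$ and real $h\ge2$. If $F$ is a graph with $\Delta(F)\le hn$ and $e(F)\le c_1h^2n\log h$, then $F$ has a subgraph with at least $c_1e(F)/h$ edges whose components all have fewer than $n$ vertices.
\end{lemma}

\begin{proof}
Let $M=e(F)>0$. It suffices to find a set $Z$ with
\begin{equation}\label{eq:piece}
|Z|<n\qquad\text{and}\qquad0<d(Z)\le200h\,e(Z).
\end{equation}
Indeed, $F-Z$ has at least $M-d(Z)$ edges, so we can apply induction to $F-Z$ and add $F[Z]$ to the resulting subgraph.

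If $n\le100$, let $Z$ be an edge. Let $h_0$ be a large absolute constant. If $h\le h_0$, then for small enough $c_1$ we have $M<n/2$, and we let $Z$ be the set of non-isolated vertices. So assume $n>100$ and $h>h_0$.

Set $\kappa=M/(h^2n)\le c_1\log h$. Order the vertices by degree, breaking ties arbitrarily, and call the earlier end of an edge its \emph{lower end}.

\medskip\noindent\textbf{Case 1} (at least $M/4$ edges have a lower end of degree at most $h$).
Some non-isolated vertex $u$ has at least $d(u)/8$ neighbors of degree at most $h$. Let $Z$ consist of $u$ and $x=\min\{\lceil d(u)/8\rceil,n-2\}$ of these neighbors. Since $d(u)\le hn$, we have $d(u)\le4hx$. Thus $d(Z)\le5hx\le5h\,e(Z)$.

\medskip\noindent\textbf{Case 2} (at least $M/4$ edges have a lower end of degree at least $\kappa h$).
The set $U$ of vertices of degree at least $\kappa h$ has $|U|\le2hn$ and $e(U)\ge M/4$. If $|U|<n$, take $Z=U$. Otherwise let $Z$ be a uniformly random $(n-1)$-subset of $U$, and set $\theta=(n-1)/|U|\ge1/(3h)$. Then $\EE e(Z)\ge\theta^2M/8$ and $\EE d(Z)\le2\theta M$. So some choice has $d(Z)\le16e(Z)/\theta\le48h\,e(Z)$.

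\medskip\noindent\textbf{Case 3} (at least $M/2$ edges have a lower end of degree strictly between $h$ and $\kappa h$).
The vertices $v$ which are the lower end of fewer than $d(v)/8$ edges account for at most $M/4$ edges. Split $(h,\kappa h)$ into at most $\log h$ dyadic ranges. We obtain $D\in[h,\kappa h]$ and a set $W$ with
\[
|W|\ge\frac{M}{8D\log h}\ge\frac{hn}{8\log h}
\]
such that each $v\in W$ has degree in $[D,2D)$ and is the lower end of at least $D/8$ edges. In particular $D\le hn$.

Let $U$ be the set of vertices of degree at least $D$, so that $|U|\le2M/D$. For each $v\in W$, fix a set $N_v$ of $D'=\lceil D/8\rceil$ neighbors of $v$ in $U$. Set
\[
j=\Big\lceil\frac{D}{8h}\Big\rceil\le\frac Dh,\qquad p=\frac{nD}{32M}=\frac{D}{32\kappa h^2}\le\frac1{32h},
\]
and let $S$ contain each vertex of $U$ independently with probability $p$. We have $pD'\le j/16$ and $pD'/j\ge ph/8\ge j/(256\kappa)$. Using $x\log(a/x)\le a/\mathrm e$, we get for each $v\in W$ that
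\[
\PP\big[|S\cap N_v|=j\big]\ge\Big(\frac{pD'}{j}\Big)^j(1-p)^{D'}\ge\Big(\frac{j}{512\kappa}\Big)^j\ge\exp(-200\kappa)\ge h^{-1/2}.
\]

Call $S$ \emph{light} if $|S|\le j+n/4$ and $d(S)\le jhn+nD/4$. The set $S\setminus N_v$ is independent of $S\cap N_v$, and it satisfies $\EE|S\setminus N_v|\le n/16$ and $\EE d(S\setminus N_v)\le nD/16$. By Markov's inequality, conditional on $|S\cap N_v|=j$, the set $S$ is light with probability at least $1/2$. Hence the expected number of $v\in W$ for which $|S\cap N_v|=j$ and $S$ is light is at least $|W|h^{-1/2}/2\ge n$.

So there are a light set $S$ and a set $R\subseteq W$ of $\lceil n/4\rceil$ vertices, each having at least $j$ neighbors in $S$. Let $Z=S\cup R$. Since $j\le n/8+1$, we have $|Z|<n$. Finally, $e(Z)\ge jn/8$ and $d(Z)\le jhn+nD\le9jhn$, which gives \eqref{eq:piece}.
\end{proof}

\subsection{The order of magnitude}

\begin{proposition}\label{prop:order}
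There is an absolute constant $c_2>0$ such that the following holds for all $r\ge2$. If $H$ is a connected bipartite graph on $n$ vertices whose smaller class has size $k+1\ge2$, then $\R_r(H)\ge c_2r^2n\min\{k,\log r\}$.
\end{proposition}

\begin{proof}
For $h\ge2$, let $g(h)=c_1h^2n\min\{k,\log h\}$. We claim that every graph $F$ with $0<e(F)\le g(h)$ has an $H$-free subgraph with at least $c_1e(F)/(2h)$ edges.

Let $A$ be the set of vertices of degree greater than $hn$, so that $|A|\le hk$. If at least half of the edges miss $A$, apply Lemma \ref{lem:small} to $F-A$. Otherwise, let $S$ consist of the $\min\{k,|A|\}$ vertices of largest degree. Then $d(S)\ge d(A)/h\ge e(F)/(2h)$. Each vertex of $S$ has at least half of its neighbors outside $S$, so at least $e(F)/(4h)$ edges leave $S$. These form an $H$-free graph by Observation \ref{obs:fit}, which proves the claim.

For $h\ge4$ we have $g(h)\le8g(h/2)$. By the claim, $O(h)$ colors therefore suffice to reduce the number of uncolored edges from $g(h)$ to $g(h/2)$. Also $g(2)<n-1\le e(H)$. Summing a geometric series, we find an absolute constant $C$ such that, whenever $h\ge2$ is a power of $2$, every graph with at most $g(h)$ edges has a good coloring with at most $Ch$ colors.

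For $r\ge2C$, choose $h$ with $r/(2C)<h\le r/C$. For $r<2C$, use $\R_r(H)\ge n-1$.
\end{proof}

\subsection{The constant}\label{sec:const}

The proof of Lemma \ref{lem:upper} counts $k$ edges for each vertex on one side and $\ell$ edges for each vertex on the other. To match it, we use both kinds of component from Observation \ref{obs:fit} within each color.

\begin{proposition}\label{prop:const}
For every $\eps>0$ there exists $\delta>0$ such that the following holds. If $H$ is a connected bipartite graph with classes of sizes $k+1$ and $\ell+1$, and $1\le k\le\delta\min\{\ell,\log r\}$, then $\R_r(H)\ge(4-\eps)r^2k\ell$.
\end{proposition}

\begin{proof}
Fix a small $\gamma>0$, and let $\delta$ be small in terms of $\gamma$. Note that $r\ge\exp(1/\delta)$. We write $o(1)$ for a quantity which tends to $0$ uniformly as $\delta\to0$ with $\gamma$ fixed. The constants in $O(\cdot)$ are absolute.

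Let $G$ have at most $4r^2k\ell$ edges. We will find a good coloring with $(1+O(\sqrt\gamma))r$ colors. Applying this with $\lfloor(1-\eps/10)r\rfloor$ in place of $r$, and with $\gamma$ small in terms of $\eps$, proves the proposition.

Along the way we \emph{discard} at most $10\gamma r^2k\ell$ edges. By Proposition \ref{prop:order}, these have a good coloring with $O(\sqrt\gamma)r$ further colors. An edge is \emph{remaining} if it has been neither colored nor discarded.

\medskip\noindent\textbf{Step 1} (reduction to a bipartite host).
Let $n=k+\ell+2$, let $A$ be the set of vertices of degree greater than $\gamma rn$, and let $B=V(G)\setminus A$. Then $|A|\le8rk/\gamma$. Set
\[
t=\lceil\gamma r\rceil,\qquad g=\lceil8k/\gamma^2\rceil\le\ell .
\]
After adding isolated vertices to $A$, we may partition it into sets $A_1,\dots,A_t$ of size $g$. Now $8rk/\gamma\le|A|\le10rk/\gamma$. Discard the edges inside $A$, of which there are at most $|A|^2\le\gamma r^2k\ell$.

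Since $k\le\delta\log r$, Lemma \ref{lem:small} applies with $h=\gamma r$ to every subgraph of $G[B]$. Applying it $O(\gamma\log(1/\gamma))r$ times, with a new color each time, we color all but at most $4\gamma r^2k\ell$ edges of $G[B]$. Discard the rest.

From now on $d(v)$ denotes the degree in $G[A,B]$, and we ignore vertices of $B$ with $d(v)=0$. Steps 2 and 3 share the same $q=\lceil(1+\sqrt\gamma)r\rceil$ colors.

\medskip\noindent\textbf{Step 2} (components with both classes of size at most $\ell$).
For $v\in B$, let
\[
\theta_v=\max\Big\{0,\,1-\frac{rk}{d(v)}\Big\}\le\frac{d(v)}{4rk}.
\]
The inequality is $1-1/x\le x/4$, and it is the source of the constant $4$. It gives $\sum_{v\in B}\theta_v\le r\ell$.

Form a random bipartite graph $J$ between $B$ and $[t]$ by joining $v$ to $i$ with probability $\theta_v$, independently for all pairs. Let $x_v$ be the number of edges of $G$ from $v$ to the sets $A_i$ with $vi\notin E(J)$. Then $x_v$ has mean at most $rk$ and variance at most $grk$. For $i\in[t]$, the degree $d_J(i)$ has mean and variance at most $r\ell$. By Chebyshev's inequality, each of the inequalities
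\[
x_v\le(1+\gamma)rk,\qquad d_J(i)\le(1+\gamma)r\ell
\]
fails with probability $o(1)$. If the first fails, discard all edges from $v$ to $A$ and delete $v$ from $J$. If the second fails, discard all edges from $A_i$ to $B$ and delete $i$ from $J$. Fix an outcome in which this discards $o(r^2k\ell)$ edges.

Split each vertex $i$ of $J$ into $\ell$ vertices of degree at most $q$. Vertices of $B$ have degree at most $t\le q$ in $J$. By K\"onig's theorem, $J$ therefore has a $q$-coloring in which each color appears at most once at each $v\in B$ and at most $\ell$ times at each $i\in[t]$. For each $vi\in E(J)$, give its color to all edges of $G$ from $v$ to $A_i$.

Each resulting monochromatic component lies between one set $A_i$ and at most $\ell$ vertices of $B$, so it is $H$-free. Each $v\in B$ sees at most $t$ of these colors, and has at most $(1+\gamma)rk$ remaining edges.

\medskip\noindent\textbf{Step 3} (components with a class of size at most $k$).
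We perform one round for each color $c\in[q]$. In round $c$, choose $b=\lceil r^{1/3}\rceil$ \emph{blocks}, each consisting of $k$ samples from $A$. All samples are uniform and independent. Discard the edges which received color $c$ in Step 2 and meet a sampled vertex. Each edge colored in Step 2 is discarded with probability at most $bk/|A|=o(1)$.

A vertex $v\in B$ is \emph{active} in round $c$ if it did not see color $c$ in Step 2 and it has $x\ge\gamma r$ remaining edges. In that case set
\[
j=\min\big\{k,\lfloor x/(\gamma r)\rfloor\big\}.
\]
We say that $v$ \emph{succeeds} if the $bk$ samples are distinct and some block contains $j$ vertices joined to $v$ by remaining edges. We then choose one such block and give color $c$ to $j$ remaining edges from $v$ to it. The components created in this way have at most $k$ vertices in $A$. They are vertex-disjoint from the surviving edges of color $c$ from Step 2. Hence color $c$ is still $H$-free.

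We claim that, conditional on the earlier rounds, an active vertex $v$ fails with probability $o(1)$. The probability of a repeated sample is at most $(bk)^2/|A|=o(1)$. Split a block into $j$ groups of at least $k/(2j)$ samples. A single sample is joined to $v$ by a remaining edge with probability $x/|A|\ge\gamma^2j/(10k)$. So a given group contains such a sample with probability at least $1-\exp(-\gamma^2/20)\ge\gamma^2/40$. All $j$ groups do so with probability at least
\[
(\gamma^2/40)^k\ge r^{-1/6},
\]
because $k\le\delta\log r$. The probability that this happens in none of the $b$ blocks is at most $\exp(-r^{1/6})$. This proves the claim.

By Markov's inequality, a given $v$ fails more than $\gamma r$ times with probability $o(1)$. After the last round, discard all remaining edges at such vertices. Fix an outcome in which Step 3 has so far discarded $o(r^2k\ell)$ edges.

Now every $v\in B$ has at most $\max\{\gamma r,\gamma d(v)\}$ remaining edges. To see this, suppose that $v$ has more. Then $v$ succeeded at least $q-t-\gamma r$ times. At most $(1+\gamma)r$ of its successes had $j=k$. Each of the others multiplied its number of remaining edges by at most $1-1/(2\gamma r)$, so there were at most $2\gamma r\log(1/\gamma)$ of those. Thus
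\[
q\le t+\gamma r+(1+\gamma)r+2\gamma r\log(1/\gamma),
\]
which is false for small $\gamma$.

If $v$ has at most $\gamma d(v)$ remaining edges, discard them. This discards at most $4\gamma r^2k\ell$ edges in all. At every other $v\in B$, give the remaining edges distinct colors from a new set of $\lfloor\gamma r\rfloor$ colors. These color classes are star forests, so they are $H$-free.

In total we have discarded at most $(9\gamma+o(1))r^2k\ell$ edges and used $(1+O(\sqrt\gamma))r$ colors, as required.
\end{proof}

\section{A lower bound in terms of the density}\label{sec:dense}

The difficult part of the host graph lies between its vertices of low degree and those of high degree. There we distinguish two cases, according to how the common neighborhoods in $H$ are distributed. If they are spread over many pairs, then deleting a few edges of the host destroys all relevant copies of $H$. Otherwise, a dense part of $H$ has so few possible positions that a union bound applies.

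\begin{proof}[Proof of Theorem \ref{thm:dense}]
Assume $\eps<1/2$, and let $\eta=\eps/10$. Let $\nu=1$ if $\Delta(H)>r^\rho$, and let $\nu=1/\rho$ otherwise. Set
\[
P=r^{\eta\rho},\qquad K=r^{\rho+\nu}/P^5,\qquad D=r^\rho/P,\qquad L=r^{2\rho}.
\]
We show that every graph $G$ with at most $Km$ edges has a good coloring with at most $10r$ colors. Since $K\ge r^{(1-\eps/2)(\rho+\nu)}$, applying this with $\lfloor r/10\rfloor$ in place of $r$ proves the theorem.

We take $r$ large in terms of $\eta$. Then $P\ge r^\eta$ is large too, while $\rho$ and $\log L$ are at most $2\eta^{-1}\log P$. This makes all estimates below uniform in $H$. Note also that $K,D\le L/P$ and $n\ge3$.

Let $X$ be the set of vertices of degree at most $D$, and let $Y=V(G)\setminus X$. Then
\begin{equation}\label{eq:Y}
|Y|\le2Km/D\le r^\nu n/P^3 .
\end{equation}

\medskip\noindent\textbf{Edges inside $X$ and inside $Y$.}
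Color $G[X]$ uniformly at random with $r$ colors. A copy of $H$ is monochromatic with probability $r^{1-m}$, and each edge lies in at most $2mD^{n-2}$ copies. Since $\rho(n-2)\le m-1$ and $m\le n^2$, we have
\[
\mathrm e\,r^{1-m}\cdot2m^2D^{n-2}\le2\mathrm en^4/P^{n-2}\le1 .
\]
So the local lemma gives a good $r$-coloring of $G[X]$.

By \eqref{eq:Y}, we can partition $Y$ into sets $Y_1,\dots,Y_r$ of size at most $(n-1)/2$. Give the edges between $Y_i$ and $Y_j$ the color $i+j\pmod r$, including when $i=j$. Each monochromatic component has fewer than $n$ vertices, so this is a good $r$-coloring of $G[Y]$.

\medskip\noindent\textbf{Edges between $X$ and $Y$: reductions.}
If $H$ is not bipartite, one color suffices for $G[X,Y]$. So let $H$ have classes $A,B$ of sizes $2\le a\le b$, and set $t=m/a$. If $a\ge n/P^2$, then $|Y|\le r(a-1)$, and $r$ colors suffice by Observation \ref{obs:fit}. So assume $a<n/P^2$, which implies $t\ge P^2/2$.

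By \eqref{eq:Y}, we can partition $Y$ into $\lceil r^\nu\rceil\le r$ parts of size less than $b$. Suppose some vertex of $B$ has degree greater than $D$. Then every copy of $H$ in $G[X,Y]$ has $B\subseteq Y$, so coloring each edge by the part containing its end in $Y$ is good. We may therefore assume that all vertices of $B$ have degree at most $D$.

Next we define integers $z,w$ and a map $g:Y\to\mathbb Z_z$.
\begin{itemize}
\item If $\Delta(H)>r^\rho$, let $z=1$, $w=r$ and $g\equiv0$. Here $A$ contains a vertex of degree greater than $D$, so every copy of $H$ in $G[X,Y]$ has $A\subseteq Y$.
\item Otherwise, let $z=\lceil r^{1/\rho}\rceil$ and $w=\lceil r^{1-1/\rho}\rceil+1$, and let $g$ record the partition above. Here every copy of $H$ in $G[X,Y]$ on which $g$ is constant has $A\subseteq Y$.
\end{itemize}
Set $\sigma=(1-2\eta)\rho$ and $q=\lfloor w^\sigma\rfloor$. In both cases,
\begin{equation}\label{eq:zq}
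2\le w\le L,\qquad zw\le6r,\qquad rzq\ge r^{\rho+\nu}/(2P^2)=KP^3/2 .
\end{equation}

At most $ra/2\le r(a-1)$ vertices of $Y$ have more than $2Kt/r$ neighbors in $X$. Color the edges from these vertices to $X$ with $r$ colors, using Observation \ref{obs:fit}. Let $G'$ be the rest of $G[X,Y]$.

Choose labels $\alpha(v)\in\mathbb Z_z$ and $\phi(v)\in[q]$ for $v\in X$, and values $f(y,i)\in[w]$ for $y\in Y$ and $i\in[q]$, all uniformly and independently. Give each edge $yv$ of $G'$, where $y\in Y$, the color
\[
\big(g(y)+\alpha(v),\ f(y,\phi(v))\big).
\]
As $H$ is connected, $g$ and $\alpha$ are constant on any monochromatic copy of $H$. In particular, such a copy has $A\subseteq Y$.

We will show that, for some outcome, all monochromatic copies can be destroyed by discarding fewer than $m$ edges. The discarded edges can then share one new color, and the total number of colors is at most $3r+zw+1\le10r$.

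For $x\ge1$, let $H_x$ be the graph on $A$ whose edges are the pairs with at least $t/x$ common neighbors in $H$. Define $G_x$ on $Y$ in the same way, using common neighbors in $G'$. A copy of $H$ in $G'$ with $A\subseteq Y$ embeds $H_x$ in $G_x$. Counting paths of length two gives
\begin{equation}\label{eq:Gx}
\Delta(G_x)\le\frac{(2Kt/r)D}{t/x}\le L^2x .
\end{equation}

\medskip\noindent\textbf{Case 1} ($e(H_x)\ge aL^5\log(Lx)$ for some $x\ge1$).
Choose a component $J$ of $H_x$ with $e(J)\ge|V(J)|L^5\log(Lx)$, and fix $u_0\in V(J)$. Mark each pair of vertices of $Y$ independently with probability $L^{-4}$.

Call $v\in X$ \emph{bad} if its neighborhood in $G'$ contains a marked pair. This has probability at most $D^2L^{-4}\le L^{-2}$. Call $y\in Y$ \emph{bad} if some embedding of $J$ in $G_x$ sends $u_0$ to $y$ and sends no edge to a marked pair. By \eqref{eq:Gx}, this has probability at most
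\[
(L^2x)^{|V(J)|}\exp\big(-L^{-4}e(J)\big)\le\big(L^2x\,(Lx)^{-L}\big)^{|V(J)|}\le L^{-2}.
\]
Discard all edges of $G'$ at bad vertices. Their expected number is at most $2Km/L^2<m$.

No marked pair has a common neighbor in what remains. So in a surviving copy of $H$ with $A\subseteq Y$, the image of $u_0$ would be bad, which is impossible.

\medskip\noindent\textbf{Case 2} ($e(H_x)<aL^5\log(Lx)$ for all $x\ge1$).
Let $Q=L^8$. Summed over the pairs in $A$ which are not edges of $H_Q$, the number of common neighbors is at most
\[
\sum_{i\ge0}\frac{t}{2^iQ}\,e(H_{2^{i+1}Q})\le\frac m{L^3}\sum_{i\ge0}2^{-i}\log(2^{i+1}L^9)\le\frac m{L^2}.
\]
Delete all these common neighbors from $H$. This removes at most $Dm/L^2\le\eta m/2$ edges. We have
\[
(1-\eta)(1-\eta/2)m\ge(1-2\eta)m+\eta m/2\ge\sigma b+\eta ta/2 .
\]
So some component $H_0$ of what remains, with classes $A_0\subseteq A$ and $B_0\subseteq B$ and with $m_0$ edges, satisfies
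\begin{equation}\label{eq:H0}
(1-\eta)m_0\ge\sigma|B_0|+\eta t|A_0|/2 .
\end{equation}
The set $A_0$ is non-empty, and $H_Q[A_0]$ is connected by construction. Fix $u_0\in A_0$. By \eqref{eq:Gx}, for each $y\in Y$ at most $L^{10|A_0|}$ embeddings $\pi$ of $H_Q[A_0]$ in $G_Q$ have $\pi(u_0)=y$.

Let $s=\lceil t/P\rceil$, so that $P/2\le s\le2t/P$. Discard an edge $yv$ of $G'$ if at least $s$ other neighbors of $y$ have the same pair of labels $(\alpha,\phi)$ as $v$. The number of such neighbors is binomial, and by \eqref{eq:zq} its mean is at most $2Kt/(rzq)\le s/6$. So each edge is discarded with probability at most $2^{-s}\le L^{-2}$.

Fix an embedding $\pi$ as above and a value $c\in[w]$. Let $\mathcal E(\pi,c)$ be the event that some map $\psi:B_0\to[q]$ has the following two properties:
\begin{enumerate}
\item[(i)] each $u\in A_0$ has at most $s$ neighbors in $H_0$ with any given value of $\psi$;
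\item[(ii)] $f(\pi(u),\psi(v))=c$ for every edge $uv$ of $H_0$, where $u\in A_0$.
\end{enumerate}
A monochromatic copy of $H$ with no discarded edge causes such an event, with $\pi$ given by the position of $A_0$. Indeed, take $\psi$ to be the label $\phi$ of the image, and recall that $\alpha$ is constant on the copy. We claim that
\begin{equation}\label{eq:event}
\PP[\mathcal E(\pi,c)]\le w^{-\eta^2m_0/(2s)}.
\end{equation}

To prove this, let $S$ contain each vertex of $B_0$ independently with probability $p=\eta/s$. For $\psi:S\to[q]$, let
\[
\Gamma(S,\psi)=\{(u,\psi(v)):v\in S,\ uv\in E(H_0)\}.
\]
Define a non-negative function of $f$ by
\[
\Phi=\EE_S\sum_{\psi:S\to[q]}q^{-|S|}\,w^{|\Gamma(S,\psi)|}\,\mathbf 1\big[f(\pi(u),i)=c\text{ for all }(u,i)\in\Gamma(S,\psi)\big].
\]
Since $\pi$ is injective, $\EE_f\Phi=1$.

Now suppose that $\psi$ witnesses $\mathcal E(\pi,c)$. If $u$ has $j\le s$ neighbors with $\psi$-value $i$, then $(u,i)\in\Gamma(S,\psi|_S)$ with probability at least $jp-\binom j2p^2\ge(1-\eta/2)jp$. Summing over $(u,i)$ and using \eqref{eq:H0}, we get
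\[
\EE_S\big[\,|\Gamma(S,\psi|_S)|-\sigma|S|\,\big]\ge(1-\eta/2)pm_0-\sigma p|B_0|\ge\eta pm_0/2 .
\]
Keep only the term $\psi|_S$ in the sum defining $\Phi$. Since $q\le w^\sigma$, Jensen's inequality gives $\Phi\ge w^{\eta pm_0/2}$. Thus \eqref{eq:event} follows from Markov's inequality.

By \eqref{eq:H0} we have $m_0/s\ge\eta P|A_0|/4$. So the bound in \eqref{eq:event} is at most $2^{-\eta^3P|A_0|/8}\le L^{-13|A_0|}$. Call $y\in Y$ \emph{bad} if $\mathcal E(\pi,c)$ occurs for some $c$ and some $\pi$ with $\pi(u_0)=y$. This has probability at most
\[
wL^{10|A_0|}L^{-13|A_0|}\le L^{-2}.
\]
Discard all edges of $G'$ at bad vertices as well. No monochromatic copy of $H$ survives, and the expected number of discarded edges is at most $2Km/L^2<m$.
\end{proof}

\section{Putting the cases together}

In the next two proofs, $H$ has $n$ vertices and $\rho=m/(n-1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
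Assume $\eps<1$. By taking $\delta$ small, we may assume that $r$ and $m$ are large and that $k\le\log r$. If $H$ is not bipartite, the lower bound follows from Lemma \ref{lem:nonbip}. If $\rho\ge1+\eps/20$, then Theorem \ref{thm:dense} gives $\R_r(H)\ge r^{2+\xi}m$ for some $\xi=\xi(\eps)>0$, which suffices.

So let $H$ be bipartite with $n-1\ge(1-\eps/20)m$ and with classes of sizes $k'+1\le\ell+1$. Each class is a vertex cover, so $k'\ge k$. Let $C=8/c_2$, and take $\delta\le1/C$. If $k'\ge Ck$, then Proposition \ref{prop:order} gives
\[
\R_r(H)\ge8kr^2n\ge4kr^2m .
\]
Otherwise $k'\le C\delta\min\{m,\log r\}$, and hence $\ell=n-2-k'\ge(1-\eps/10)m$ for small $\delta$. Proposition \ref{prop:const}, applied with $\eps/2$, now gives
\[
\R_r(H)\ge(4-\eps/2)r^2k'\ell\ge(4-\eps)kr^2m .
\]

For the last assertion, take a path on $2k+2$ vertices and attach $m-2k-1$ leaves to one of its vertices. The resulting tree $T$ has classes of sizes $k+1$ and $m-k$, and it has a matching of size $k+1$. So $\tau(T)=k+1$, and $\R_r(T)\le4kr^2m$ by Lemma \ref{lem:upper}.
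\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Since $\R_r(H)\ge m$, we may assume that $r$ is large. If $H$ is not bipartite, apply Lemma \ref{lem:nonbip}. If $\rho\ge2$, then Theorem \ref{thm:dense} with $\eps=1/10$ gives $\R_r(H)\ge r^{9/4}m$. Otherwise $H$ is bipartite and $n\ge m/2$. If its smaller class has size $k+1$, then $k\ge\tau(H)-1\ge\tau(H)/2$, and Proposition \ref{prop:order} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
The upper bounds follow from Lemma \ref{lem:upper}. The lower bounds follow from Propositions \ref{prop:order} and \ref{prop:const}.
\end{proof}

\section{Conclusion and open problems}

Theorem \ref{thm:main} identifies the best constant in \eqref{eq:deb} as $r\to\infty$. It does not give the exact constant for any fixed $r$, and it does not cover the ranges in which $k$ is comparable to $m$ or to $\log r$.

\begin{problem}
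For fixed $r$, find the asymptotics as $m\to\infty$ of the minimum of $\R_r(H)$ over connected non-star graphs with $m$ edges. For a fixed tree $T$, find the asymptotics of $\R_r(T)$ as $r\to\infty$.
\end{problem}

Theorem \ref{thm:dense} gives the optimal exponent when the maximum degree is large. In general it leaves a gap of less than $1$. The loss arises because a moderately unbalanced bipartite graph can be placed in the host in either orientation, and we do not know whether it is necessary.

\begin{problem}
Does $\R_r(H)\ge r^{(1-o(1))(\rho+1)}m$ hold as $r\to\infty$, uniformly over all connected non-star graphs $H$ with $n$ vertices and $m=\rho(n-1)$ edges?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AMR} N.~Alon, C.~McDiarmid and B.~Reed. Star arboricity. \emph{Combinatorica} 12 (1992), 375--380.

\bibitem{AS} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

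\bibitem{Beck} J.~Beck. On size Ramsey number of paths, trees and circuits II. In \emph{Mathematics of Ramsey Theory}, Springer, 1990, 34--45.

\bibitem{BLS} C.~Beke, A.~Li and J.~Sahasrabudhe. The multicolour size Ramsey number of a path. arXiv:2511.16656.

\bibitem{DeB} L.~DeBiasio. A note on the multicolor size-Ramsey numbers of connected graphs. arXiv:2404.05856.

\bibitem{Del} D.~Dellamonica Jr. The size-Ramsey number of trees. \emph{Random Structures Algorithms} 40 (2012), 49--73.

\bibitem{DP} A.~Dudek and P.~Pra{\l}at. On some multicolor Ramsey properties of random graphs. \emph{SIAM J. Discrete Math.} 31 (2017), 2079--2092.

\bibitem{EFRS} P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp. The size Ramsey number. \emph{Period. Math. Hungar.} 9 (1978), 145--161.

\bibitem{GRR} R.~L.~Graham, V.~R\"odl and A.~Ruci\'nski. On graphs with linear Ramsey numbers. \emph{J. Graph Theory} 35 (2000), 176--192.

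\bibitem{JM} R.~Javadi and M.~Miralaei. Multicolor size-Ramsey number of cycles. arXiv:2106.16023.

\bibitem{K} M.~Krivelevich. Long cycles in locally expanding graphs, with applications. \emph{Combinatorica} 39 (2019), 135--151.

\bibitem{P} O.~Pikhurko. Asymptotic size Ramsey results for bipartite graphs. arXiv:math/0101197.

\bibitem{Ind} \emph{The multicolour induced size-Ramsey numbers of paths and even cycles}. arXiv:2612.26211.

\end{thebibliography}

\end{document}
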